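# Coregularity and interpolation for transitive modal logics of finite depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Above S4, only finitely many normal modal logics have interpolation, and the property is decidable. Above K4 both statements fail, and it has been left open for which logics $L$ the dual of the category of profinite $L$-algebras is regular. We prove that the finite frames of a transitive logic with interpolation, or with a regular dual category, are determined by its theorems in two variables. Hence there are only finitely many such logics of each finite depth. We then show that regularity, deductive interpolation and Craig interpolation are decidable for all locally tabular transitive logics, and that the logics of each depth with these properties can be listed. This also classifies regularity for all extensions of GL with the finite model property.

**Keywords:** profinite modal algebras, regularity, amalgamation, interpolation, decidability.

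**MSC:** 03B45, 03C40, 03B25, 18E08.

## 1. Introduction

Let $L$ be a normal modal logic with the finite model property. De Berardinis and Ghilardi [4, 5] studied the category $\mathrm{Pro}\text{-}L\mathbf{MA}_{fin}$ of profinite $L$-algebras through its dual, the category $L\mathbf{KFr}_{lf}$ of locally finite Kripke frames for $L$. When $L$ extends K4, this dual is regular exactly when the finite $L$-algebras can be amalgamated, and exactly when an infinitary calculus for $L$ has global interpolation. De Berardinis [3] determined the extensions of S4 with this property and left open the extensions of K4.

The question has an older finitary counterpart. Maksimova [9] proved that only finitely many extensions of S4 have interpolation, and the property is decidable there (see [6]). The last open entries of her list were recently settled by Santschi and Vooijs [14]. The situation above K4 is very different. Already the provability logic GL has continuum many extensions with Craig interpolation [10], and Chagrov [1] showed that the property is undecidable for finitely axiomatized extensions of GL. On the positive side, interpolation is decidable for tabular logics [13].

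We show that both of Maksimova's conclusions hold above K4 in every finite depth. The transitive logics of finite depth are exactly the locally tabular ones, and there are already continuum many of depth three (see [2]). Our main results are the following.

- If a transitive logic of any depth has interpolation, even in its weak *restricted* form, or has amalgamable finite algebras, then its finite frames are determined by its theorems in two variables (Theorem 3.4).
- Only finitely many logics of depth at most $n$ have any of these properties. Their number lies between towers of twos of heights $n+1$ and $n+4$ (Theorem 3.5).
- In finite depth, regularity, deductive interpolation and Craig interpolation are characterized by finitely many tests (Theorems 3.12 and 4.1). They are therefore decidable, and the logics having them can be listed (Theorem 5.1).

As far as we know, these results are new outside the extensions of S4 and, for decidability, the tabular logics.

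Two tools are borrowed. The first is the notion of a *thin* pair of p-morphisms, from Ghilardi and Zawadowski [7, Chapter 6]. It is used in [3] to force particular frames into a class; we apply it to an arbitrary minimal frame outside the class. The second is the technique of [3] that solves an amalgamation problem on the frame of clusters and then blows points up again. The new step behind decidability is an induction on the depth at which a p-morphism identifies points.

Section 2 fixes the setting. Section 3 derives necessary conditions for regularity and proves them sufficient in finite depth. Section 4 treats Craig interpolation. Section 5 contains the algorithms and the application to GL.

## 2. Profinite modal algebras and finite frames

A *logic* is a normal extension of K4, and $\vdash_L$ is its global consequence relation. Formulas may contain $\top$ and $\bot$. We say that $L$ has:

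- *Craig interpolation* if $\varphi\to\psi\in L$ implies $\varphi\to\chi,\ \chi\to\psi\in L$ for some $\chi$ in the variables common to $\varphi$ and $\psi$;
- *deductive interpolation* if $\varphi\vdash_L\psi$ implies $\varphi\vdash_L\chi$ and $\chi\vdash_L\psi$ for some such $\chi$;
- *restricted interpolation* if $\varphi(\bar p,\bar q),\psi(\bar p,\bar r)\vdash_L\chi(\bar p)$, with disjoint tuples of variables, implies $\varphi\vdash_L\varphi'$ and $\varphi',\psi\vdash_L\chi$ for some $\varphi'(\bar p)$.

Each property implies the next. The last one also follows from the projective Beth property [12].

A *frame* is a **finite transitive** Kripke frame $(W,\prec)$, and $\mathcal P(W)$ is its modal algebra. An *$L$-frame* is a frame validating $L$. We write $x^\uparrow=\{y\mid x\prec y\}$, and call $x^*=\{x\}\cup x^\uparrow$ the *cone* of $x$. A *cluster* is a class of points with the same cone, so an irreflexive point counts as a cluster. The *depth* $d(x)$ is the largest number of clusters met by a path starting at $x$.

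A *cover* is a surjective p-morphism. The $L$-frames are closed under covers, generated subframes and finite disjoint unions. A frame is an $L$-frame if all its cones are. P-morphisms do not increase depth, and the image of an antisymmetric frame under a cover is antisymmetric.

Let $bd_n$ be the usual formula defining depth at most $n$, where $n\ge1$. A logic *has depth at most $n$* if it contains $bd_n$. By the Segerberg–Maksimova theorem, a logic has finite depth if and only if it is locally tabular (see [2]). In that case it has the finite model property.

A *cospan* is a pair of covers $f\colon A\to Q$ and $g\colon B\to Q$ between $L$-frames. It has *size at most $N$* if $A$ and $B$ have at most $N$ points each. A *coamalgam* is an $L$-frame $Z$ with covers $h\colon Z\to A$ and $k\colon Z\to B$ such that $fh=gk$. We say that $L$ has *finite amalgamation* if every cospan has a coamalgam.

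If $f(a)=g(b)$, a *pointed coamalgam at $(a,b)$* is an $L$-frame $Z$ with p-morphisms $h,k$ such that $fh=gk$ and $(hz,kz)=(a,b)$ for some $z\in Z$.

**Theorem 2.1** ([3, 11]).

1. *If $L$ has the finite model property, then $L\mathbf{KFr}_{lf}$ is regular iff $\mathrm{Pro}\text{-}L\mathbf{MA}_{fin}$ has the amalgamation property, iff $L$ has finite amalgamation.*
2. *Let $L$ have finite depth. Then $L$ has deductive interpolation iff it has finite amalgamation. It has Craig interpolation iff every cospan has pointed coamalgams at all pairs $(a,b)$ with $f(a)=g(b)$.*

*Proof.* Item 1 is proved in [3, Section 4]. By [11], deductive and Craig interpolation are equivalent to amalgamation and superamalgamation for the variety of $L$-algebras. This variety is locally finite. By compactness it therefore suffices to amalgamate finite algebras, and the amalgams can be taken finite. Dually, a superamalgam is a coamalgam in which every pair with $f(a)=g(b)$ has the form $(hz,kz)$. A disjoint union of pointed coamalgams provides one. ∎

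A *congruence* of $W$ is an equivalence relation $\theta$ such that $x\,\theta\,y$ and $x\prec x'$ imply $y\prec y'$ for some $y'\,\theta\,x'$. Congruences are the kernels of covers, they correspond to the subalgebras of $\mathcal P(W)$, and they are closed under joins. The *support* of $\theta$ is the union of its classes with more than one point.

An *$m$-colouring* of $W$ is a map from $W$ to a set with $m$ elements. A colour is *private* if only one point has it. There is a largest congruence identifying only points of equal colour. The quotient by it is the *reduction* of $W$, and $W$ is *reduced* if this congruence is the identity.

Reductions are reduced. A frame is reduced for some $2^m$-colouring iff its algebra is $m$-generated. If the colour of a point determines its depth, then reduction preserves depth.

The next two lemmas are standard. The second is a form of the reduction lemma of de Jongh and Troelstra [8]. Put
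$$\beta(m,0)=0,\qquad \beta(m,j+1)=\beta(m,j)+m\,2^{m+\beta(m,j)}.$$

**Lemma 2.2.** *A reduced $m$-coloured frame of depth at most $n$ has at most $\beta(m,n)$ points.*

*Proof.* Points of one cluster have different colours. A cluster is determined by its set of colours, by whether it is reflexive, and by the set of its successors of smaller depth. Each such set of successors therefore accounts for at most $m+m2^{m-1}\le m2^m$ points. Now argue by induction on depth. ∎

Let $U_n$ be the reduction of the disjoint union of all reduced $4$-coloured frames of depth at most $n$. It has at most $\beta(4,n)$ points, and every $4$-coloured frame of depth at most $n$ has a colour-preserving p-morphism to it. So a formula in two variables is determined, modulo $\mathsf{K4}+bd_n$, by its truth set in $U_n$.

A pair $\{x,y\}$ of distinct points is *contractible* if identifying just $x$ and $y$ is a congruence. Equivalently, $x^\uparrow\setminus\{x,y\}=y^\uparrow\setminus\{x,y\}$, and $x^\uparrow$ meets $\{x,y\}$ iff $y^\uparrow$ does. Any two points of a cluster form a contractible pair.

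**Lemma 2.3.** *The support of a nontrivial congruence $\theta$ contains a contractible pair. If the frame is antisymmetric, the pair can be chosen inside a class of $\theta$.*

*Proof.* We may assume that the support does not contain two points of one cluster. Choose $x$ of least depth in the support. Then choose $y\ne x$ of least depth in the class of $x$.

The successors of $x$ other than $x$ lie outside the support, so they are successors of $y$. A successor of $y$ is equivalent to a successor of $x$. Hence it belongs to $x^\uparrow\setminus\{x\}$ or to the class of $x$, and in the second case it is $x$ or $y$, by the choice of $y$. Finally, $x\prec x$ iff $y$ has a successor in the class of $x$. Thus $\{x,y\}$ is contractible. ∎

## 3. Coregularity

### 3.1. Necessary conditions

A cospan is *thin* if over every point of $Q$ at least one of the two fibres is a singleton. If $\theta_1,\theta_2$ are congruences of $W$ with disjoint supports, then
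$$W/\theta_1\longrightarrow W/(\theta_1\cup\theta_2)\longleftarrow W/\theta_2$$
is thin. Every thin cospan arises in this way: take for $W$ the set-theoretic pullback with the product relation.

**Lemma 3.1** (cf. [7, 3]). *Let $\theta_1,\theta_2$ have disjoint supports, and let $A\to Q\leftarrow B$ be the diagram above. Then $\mathcal P(W)$ is the pushout of $\mathcal P(A)$ and $\mathcal P(B)$ over $\mathcal P(Q)$ in the category of modal algebras. In particular, covers $Z\to A$ and $Z\to B$ that agree over $Q$ are induced by a cover $Z\to W$.*

*Proof.* As a set, $W$ is the pullback of $A$ and $B$ over $Q$. So $\mathcal P(W)$ is the pushout in Boolean algebras. Each atom of $\mathcal P(W)$ belongs to one of the subalgebras $\mathcal P(A)$, $\mathcal P(B)$. Hence the Boolean homomorphism induced by two modal homomorphisms preserves $\Diamond$ on atoms, and therefore everywhere. If both homomorphisms are injective, it sends no atom to $\bot$. ∎

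**Definition 3.2.** A logic $L$ has the *gluing property* if $W$ is an $L$-frame whenever it has congruences $\theta_1,\theta_2$ with disjoint supports such that $W/\theta_1$ and $W/\theta_2$ are $L$-frames.

**Proposition 3.3.** *Finite amalgamation implies the gluing property. Restricted interpolation implies its instances in which $W=\rho^*$ for a point $\rho$ outside both supports.*

*Proof.* The first claim is immediate from Lemma 3.1.

For the second, suppose that $W$ is not an $L$-frame, and let $q_0\in Q$ be the image of $\rho$. Take a variable $p_q$ for each $q\in Q$. Let $\varphi$ be the diagram of $\mathcal P(A)$, written with $p_q$ for the fibre over $q$ and with further variables for the points of $A$. Thus the valuations in a modal algebra $D$ that give $\varphi$ the value $\top$ are the homomorphisms $\mathcal P(A)\to D$. Define $\psi$ from $B$ in the same way, using the same $p_q$ and fresh further variables.

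A valuation in an $L$-algebra $D$ giving both formulas the value $\top$ induces a homomorphism $\mathcal P(W)\to D$, by Lemma 3.1. Its image is the algebra of a generated subframe of $W$ that validates $L$. This subframe omits $\rho$, which is the only point over $q_0$. Hence $\varphi,\psi\vdash_L\neg p_{q_0}$.

Let $\varphi'$ be given by restricted interpolation. In the natural model on $A$, the formula $\varphi$ holds everywhere, and so does $\varphi'$. Since $\varphi'$ involves only the $p_q$, it holds everywhere in $Q$, and hence in $B$. But $\psi$ holds everywhere in $B$, so $\neg p_{q_0}$ does too. This is absurd, because $B\to Q$ is onto. ∎

**Theorem 3.4.** *Let $L$ have finite amalgamation or restricted interpolation. A frame validates $L$ if and only if it validates the formulas of $L$ in two variables.*

*Proof.* Let $V$ be a frame that does not validate $L$. Among the images of generated subframes of $V$ that do not validate $L$, choose $W$ with the fewest points. Then $W=\rho^*$ for some $\rho$, and every proper quotient of $W$ is an $L$-frame.

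By Proposition 3.3, $W$ has no two disjoint contractible pairs avoiding $\rho$. So some set $X$ of at most two points meets every contractible pair avoiding $\rho$: take one such pair, or $X=\emptyset$ if there is none.

Give private colours to the points of $X\cup\{\rho\}$, and a fourth colour to all other points. The support of a colour-preserving congruence avoids $X\cup\{\rho\}$. It therefore contains no contractible pair, and by Lemma 2.3 the congruence is trivial.

So $\mathcal P(W)$ has two generators. Take a formula of $L$ refuted in $W$, and substitute for its variables terms in these generators that express the refuting valuation. We obtain a formula of $L$ in two variables that fails in $W$, hence in $V$. ∎

Two variables are needed. Both S5 and the logic of the two-element cluster have finite amalgamation [3], and they have the same theorems in one variable.

Put $t(0)=1$ and $t(n+1)=2^{t(n)}$.

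**Theorem 3.5.** *Let $n\geq 1$.*

1. *As $L$ ranges over the logics with finite amalgamation or restricted interpolation, $L+bd_n$ takes at most $t(n+4)$ values. Each of them is axiomatized over $\mathsf{K4}+bd_n$ by one formula in two variables.*
2. *At least $t(n+1)$ logics of depth at most $n$ have Craig interpolation.*

*Proof.* 1. Let $L'$ be axiomatized over $\mathsf{K4}+bd_n$ by the two-variable formulas of $L$. By Theorem 3.4, $L'$ and $L+bd_n$ have the same finite frames. Both have the finite model property, so they are equal.

There are at most $2^{\beta(4,n)}$ formulas in two variables modulo $\mathsf{K4}+bd_n$. We have $\beta(4,1)+7\le t(4)$ and $\beta(4,j+1)+7\le 2^{\beta(4,j)+7}$. Hence $\beta(4,n)\le t(n+3)$.

2. We build an antisymmetric frame $T$ of depth $n$. At depth one, take an irreflexive point $\bullet$ and a reflexive point $\circ$. For a set $X$ of points of equal depth, *extending $X$* means adding one reflexive and one irreflexive point whose strict successors are the points of $\bigcup_{x\in X}x^*$. At depth two, extend $\{\bullet\}$ and $\{\bullet,\circ\}$. At depth $j+1>2$, extend every set of at least two points of depth $j$.

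The number $u_j$ of points of depth $j$ satisfies $u_1=2$, $u_2=4$, and $u_{j+1}=2(2^{u_j}-u_j-1)\ge2^{u_j}$ for $j\ge2$. So $u_n\ge t(n)$.

In a contractible pair of an antisymmetric frame, either the two points have the same strict successors and are both reflexive or both irreflexive, or one point is reflexive and its cone is the set of strict successors of the other. Neither case occurs in $T$. By Lemma 2.3, no generated subframe of $T$ has a nontrivial congruence. In particular, distinct cones of $T$ are not isomorphic.

Each set of points of depth $n$ generates a subframe $T'$. By the Jankov–Fine lemma (see [2]), the rooted frames of the logic of $T'$ are the images of cones of $T'$, hence these cones themselves. So different sets give different logics. Every cover between such cones is an isomorphism, so $a^*$ is a pointed coamalgam at any pair $(a,b)$. Apply Theorem 2.1. ∎

### 3.2. Weighted skeletons

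To prove a converse we must control the size of clusters. We will record only whether a cluster has one, two or more points.

Let $f$ be a p-morphism between antisymmetric frames. A point $x$ is *$f$-maximal* if $x\prec x'$ and $fx=fx'$ imply $x=x'$. Every cone $x^*$ contains an $f$-maximal point with the same image as $x$. The image of an irreflexive $f$-maximal point is irreflexive. Directly from the definitions:

- **(M1)** $x$ is $gf$-maximal iff $x$ is $f$-maximal and $fx$ is $g$-maximal.

Applying this twice gives:

- **(M2)** if $fh=gk$, $z$ is $h$-maximal and $hz$ is $f$-maximal, then $kz$ is $g$-maximal.

Let $\overline W$ be the antisymmetric frame of the clusters of $W$. The following lemma is proved for preorders in [3].

**Lemma 3.6.** *A function $f\colon A\to Q$ between frames is a cover iff it maps clusters into clusters, the induced map $\bar f\colon\overline A\to\overline Q$ is a cover, and $f$ maps every $\bar f$-maximal cluster onto a cluster.*

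*Proof.* Let $f$ be a cover; then so is $\bar f$. Let $K$ be $\bar f$-maximal, let $a\in K$, and let $y\neq fa$ lie in the cluster of $fa$. Then $a\prec a'$ for some $a'$ over $y$, and $a'\in K$ by maximality.

Conversely, the conditions imply that $f$ preserves $\prec$ and is onto. If $fa\prec y$, then $a$ sees a cluster over the cluster of $y$. It therefore sees a maximal such cluster, which contains a preimage of $y$. ∎

**Definition 3.7.** A *skeleton* is an antisymmetric frame with a weight function $\mu$ into $\{1,2,3\}$ that equals $1$ at irreflexive points. An *arrow* $f\colon A\to Q$ of skeletons is a cover such that $\mu(x)\ge\mu(fx)$ for every $f$-maximal $x$. Its *support* $\operatorname{supp}f$ is the set of $q\in Q$ whose fibre is not a single point of weight $\mu(q)$.

Arrows compose, by (M1). A frame $W$ has a skeleton $\operatorname{sk}W$, namely $\overline W$ with weights $\min(|K|,3)$. A skeleton $S$ has a *realization*, obtained by replacing each reflexive point $x$ by a cluster of $\mu(x)$ points. We call $S$ an *$L$-skeleton* if its realization is an $L$-frame.

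By Lemma 3.6, covers induce arrows, and every arrow is induced by a cover of the realizations. So $L$-skeletons are closed under arrows.

Let $f\colon A\to Q$ and $g\colon B\to Q$ be arrows of $L$-skeletons. A *strict coamalgam* of $(f,g)$ is an $L$-skeleton $Z$ with arrows $h\colon Z\to A$ and $k\colon Z\to B$ such that $fh=gk$ and, for every $z\in Z$,
$$\mu(fhz)\ge2\quad\Longrightarrow\quad hz\text{ is $f$-maximal or }kz\text{ is $g$-maximal}.$$

*From here through Proposition 3.11, $L$ has the gluing property, and all given skeletons are $L$-skeletons.*

**Lemma 3.8.**

1. *$W$ is an $L$-frame iff $\operatorname{sk}W$ is an $L$-skeleton.*
2. *If the arrows induced by a cospan have a strict coamalgam, then the cospan has a coamalgam.*
3. *If all cospans of size at most $3M$ have coamalgams, then every pair of arrows with a common codomain, between skeletons with at most $M$ points, has a strict coamalgam.*

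*Proof.* 1. The realization of $\operatorname{sk}W$ is an image of $W$. For the converse, use induction on $|W|$. If some cluster has at least four points, choose two disjoint pairs in it. Contracting either pair preserves the skeleton, so gluing applies. If there is no such cluster, $W$ is the realization of its skeleton.

2. Let $(f,g)$ be the cospan and $(Z,h,k)$ the strict coamalgam. For $z\in Z$, the clusters $K=hz$ and $K'=kz$ lie over one cluster $C$. Put
$$D_z=\{(x,y)\in K\times K'\mid fx=gy\}.$$
We claim that $D_z$ is nonempty, that it projects onto $K$ if $z$ is $h$-maximal, and that it projects onto $K'$ if $z$ is $k$-maximal.

This is clear if $|C|=1$. Otherwise, by strictness, one of $K,K'$ is maximal and so maps onto $C$. Hence $D_z\ne\emptyset$. If $z$ is $h$-maximal, strictness and (M2) show that $K'$ is maximal, so $D_z$ projects onto $K$. The remaining case is symmetric.

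Choose a smallest nonempty $E_z\subseteq D_z$ with the same two projection properties. If at most one projection must be onto, $|E_z|$ is $1$, $|K|$ or $|K'|$ accordingly. If both must be onto, then $f(K)=g(K')$ and
$$|E_z|=\sum_{c\in C}\max\bigl(|K\cap f^{-1}c|,\ |K'\cap g^{-1}c|\bigr).$$
This equals $\max(|K|,|K'|)$ when both clusters have at most two points. In all cases, therefore, $\min(|E_z|,3)\le\mu(z)$.

Replace each $z$ by the cluster $E_z$, irreflexive if $z$ is. The result is an $L$-frame by item 1. Its projections are covers by Lemma 3.6, and they agree over $Q$.

3. Realize the two arrows by covers as follows. In each cluster $C$ of the codomain with at least two points, fix $c\ne c'$. Send the non-maximal clusters over $C$ to $c$ on the first side and to $c'$ on the second. This is permitted by Lemma 3.6. The skeleton of any coamalgam of these covers is a strict coamalgam. ∎

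A strict coamalgam $(Z,h,k)$ is *minimal* if $Z$ is reduced for the colouring $z\mapsto(hz,kz)$ and has the least weights for which $h$ and $k$ are arrows. Explicitly, $\mu(z)$ is the largest of $1$, of $\mu(hz)$ if $z$ is $h$-maximal, and of $\mu(kz)$ if $z$ is $k$-maximal.

**Lemma 3.9.**

1. *(Pasting.) If $(Z_1,h_1,k_1)$ is a strict coamalgam of $(f_1,g)$ and $(Z,h,k_2)$ is one of $(f_2,h_1)$, then $(Z,h,k_1k_2)$ is one of $(f_1f_2,g)$.*
2. *Arrows with a common codomain and disjoint supports have a strict coamalgam.*
3. *If $(f,g)$ has a strict coamalgam, it has a minimal one.*
4. *Let $(Z,h,k)$ be a minimal strict coamalgam of $(f,g)$. If a generated subframe $U\subseteq Q$ is disjoint from $\operatorname{supp}f$, then $g^{-1}(U)$ is disjoint from $\operatorname{supp}k$.*

*Proof.* 1. Let $z$ lie over a point of $Q$ of weight at least $2$. Put $z_1=k_2z$, and suppose that $k_1z_1$ is not $g$-maximal. Then $h_1z_1$ is $f_1$-maximal, so it has weight at least $2$. By (M2), $z_1$ is not $h_1$-maximal. Strictness of the second square makes $hz$ an $f_2$-maximal point. By (M1) it is $f_1f_2$-maximal.

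2. Any realizations of the arrows form a thin cospan. Its pullback is an $L$-frame, by gluing. The skeleton of the pullback is a strict coamalgam, since over each point one of the two fibres is a singleton.

3. Let $\pi\colon Z\to Z'$ be the reduction for the colouring $(h,k)$. Write $h=h'\pi$ and $k=k'\pi$, and give $Z'$ the least weights. If $z$ is $\pi$-maximal and $\pi z$ is $h'$-maximal, then $z$ is $h$-maximal, so $\mu(z)\ge\mu(hz)$. The same holds for $k$. Hence $\pi$ is an arrow, and $Z'$ is an $L$-skeleton. Strictness depends only on the pairs $(hz,kz)$.

4. On the generated subframe of $Z$ lying over $U$, the value $kz$ determines $hz$. The kernel of $k$ on this subframe, extended by the identity, is thus a colour-preserving congruence. So $k$ is injective there.

Let $z$ lie over $U$. If $z$ is $h$-maximal, then $kz$ is $g$-maximal by (M2), and $\mu(kz)\ge\mu(gkz)=\mu(hz)$. Minimality of the weights now gives $\mu(z)=\mu(kz)$. ∎

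An arrow is *elementary* if its support is a single point and the fibre over that point has at most two points.

**Lemma 3.10.** *Let $f\colon A\to Q$ be an arrow.*

1. *Let $\theta\subseteq\ker f$ be a congruence, and factor $f$ as $f'\pi$ through $A/\theta$. Let each singleton class keep its weight. Give any other class $x$ the weight $\mu(f'x)$ if it is $f'$-maximal, and $1$ otherwise. Then $\pi$ and $f'$ are arrows, $\operatorname{supp}\pi$ consists of the non-singleton classes, and $\operatorname{supp}f'\subseteq\operatorname{supp}f$.*
2. *Up to isomorphism, $f=f_1\cdots f_r$ with $r\geq0$ and each $f_i$ elementary. Moreover, the support of each $f_i$ lies over $\operatorname{supp}f$, and $\operatorname{supp}(f_1\cdots f_i)\subseteq\operatorname{supp}f$.*

*Proof.* 1. If $a$ is $\pi$-maximal and $\pi a$ is $f'$-maximal, then $\mu(a)\ge\mu(fa)$ by (M1). This gives the weight condition for $\pi$ at non-singleton classes, and for $f'$ at singleton classes. The other assertions hold by construction.

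2. While the map is not injective, contract a pair in its kernel, using Lemma 2.3 and item 1. When it has become bijective, lower the weights one point at a time. ∎

### 3.3. Completeness of the conditions

Put
$$s=\beta(2,n),\qquad M(n)=\beta\bigl(\beta(n+2,n)+s,\ n\bigr).$$

**Proposition 3.11.** *Let $L$ have depth at most $n$ and the gluing property. If all cospans of size at most $3M(n)$ have coamalgams, then $L$ has finite amalgamation.*

*Proof.* Say that an arrow has *level at least $j$* if all points of its support have depth at least $j$. We prove the following statement by downward induction on $j$.

> $H(j)$: every arrow of level at least $j$ has a strict coamalgam with every arrow having the same codomain.

By Lemma 3.8(2), $H(1)$ proves the proposition. An arrow of level at least $n+1$ has empty support, so $H(n+1)$ holds. Assume $H(j+1)$.

**Step 1.** *Let $f\colon A\to Q$ be elementary, with support $\{q\}$ and $d(q)=j$. Let $g\colon B\to Q$ satisfy $|g^{-1}(q)|\le s$. Then $(f,g)$ has a strict coamalgam.*

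We first make $A$ and $Q$ small. Give private colours to the points of $f^{-1}(q)$, and colour the other points of $A$ by their depth. Let $A'=A/\theta$ be the reduction. It has at most $\beta(n+2,n)$ points.

The congruences $\theta$ and $\ker f$ have disjoint supports. Put $Q'=A/(\theta\cup\ker f)$, with induced covers $f'\colon A'\to Q'$ and $u\colon Q\to Q'$. The point $q$ is the only preimage of $q'=uq$. In $A'$ and $Q'$, keep the weights of the points of $f^{-1}(q)$ and of $q$, and give all other points weight $1$. Then $A\to A'$ and $u$ are arrows, and $f'$ is elementary with support $\{q'\}$.

Both $f$ and $f'$ are injective on the cone of a maximal point of their distinguished fibre, and $A\to A'$ preserves depth. Hence $d(q')=j$.

Suppose that $(Z,h',k)$ is a strict coamalgam of $(f',ug)$. By Lemma 3.1, $h'$ and $gk$ induce a cover $h\colon Z\to A$ with $fh=gk$. We check that $h$ is an arrow. Let $z$ be $h$-maximal.

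- If $z$ lies over $q$, then it is $h'$-maximal, so $\mu(z)\ge\mu(h'z)=\mu(hz)$.
- Otherwise it is $gk$-maximal, so $\mu(z)\ge\mu(gkz)=\mu(hz)$.

Strictness is automatic away from $q$. Over $q$ it is inherited, since the fibres and the weight are unchanged. So $(Z,h,k)$ is a strict coamalgam of $(f,g)$. We may therefore replace $(f,g)$ by $(f',ug)$, and assume that $A$ and $Q$ have at most $\beta(n+2,n)$ points.

Next we make $B$ small. Give private colours to the points of $g^{-1}(q)$, and colour the other points by their image in $Q$. Let $B'=B/\eta$ be the reduction. It has at most $M(n)$ points. Lemma 3.10(1) factors $g$ into arrows $v\colon B\to B'$ and $g'\colon B'\to Q$.

Let $U=\{y\in Q\mid q\notin y^*\}$, a generated subframe of $Q$. Restrict $\eta$ to $g^{-1}(U)$ and extend it by the identity. This is a congruence, and Lemma 3.10(1) applied to $v$ gives arrows
$$B\xrightarrow{\ v_1\ }B''\xrightarrow{\ v_2\ }B'\xrightarrow{\ g'\ }Q.$$
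The support of $v_1$ lies over $U$. The support of $v_2$ lies over points $y\ne q$ with $y\prec q$. These have depth greater than $j$, so $v_2$ has level at least $j+1$.

By Lemma 3.8(3), $(f,g')$ has a strict coamalgam. By $H(j+1)$ and pasting, so does $(f,g'v_2)$. Take a minimal one, $(Z,h,k)$. By Lemma 3.9(4), no point of $\operatorname{supp}k$ lies over $U$. Thus $k$ and $v_1$ have disjoint supports. Lemma 3.9(2) and pasting complete Step 1.

**Step 2.** *Let $F\colon A\to Q$ have level at least $j$, and let $e\colon B\to Q$ be elementary. Then $(F,e)$ has a strict coamalgam.*

Write $F=f_1\cdots f_r$ as in Lemma 3.10(2), with $f_i\colon A_i\to A_{i-1}$. Put $F_i=f_1\cdots f_i$. We show by induction on $i$ that $(F_i,e)$ has a strict coamalgam. The case $i=0$ is trivial.

Let $(Z,h,k)$ be a minimal strict coamalgam of $(F_{i-1},e)$. By pasting, it suffices to find one for $(f_i,h)$. Let $\{x\}$ be the support of $f_i$, and put $q=F_{i-1}x$. Then $d(x)\ge d(q)\ge j$. If $d(x)>j$, we use $H(j+1)$. So let $d(x)=d(q)=j$. By Step 1, it is enough to show that $Y=h^{-1}(x)$ has at most $s$ points.

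Regard $Y$ as a frame with the induced relation, and colour it by $k$. Since $k(Y)\subseteq e^{-1}(q)$, at most two colours occur.

Let $U$ be the set of points of $Q$ of depth less than $j$. By Lemma 3.9(4), $k$ is injective on the part of $Z$ lying over $U$. The successors of a point $z\in Y$ outside $Y$ are precisely its successors lying over $U$. By injectivity, these are the preimages of those successors of $kz$ that lie over $U$. They therefore depend only on $kz$.

It follows that a colour-preserving congruence of $Y$, extended by the identity, is a congruence of $Z$ preserving $h$ and $k$. By minimality it is trivial. So $Y$ is reduced, and $|Y|\le s$ by Lemma 2.2.

**Step 3.** Let $F$ have level at least $j$, and let $g$ be any arrow with the same codomain. Write $g=e_1\cdots e_r$ with each $e_i$ elementary.

Step 2 gives a minimal strict coamalgam $(Z,h,k)$ of $(F,e_1)$. Apply Lemma 3.9(4) to the points of depth less than $j$. Since $e_1$ does not increase depth, it shows that $k$ again has level at least $j$. We can thus apply Step 2 to $(k,e_2)$, and so on. Pasting the resulting squares proves $H(j)$. ∎

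We can now collect the results of this section. Put
$$N(n)=\max\{3M(n),\ \beta(2n+8,\,n+1)\}.$$

**Theorem 3.12.** *Let $L\supseteq\mathsf{K4}$ have depth at most $n$. The following are equivalent:*

1. *$L\mathbf{KFr}_{lf}$ is regular;*
2. *$\mathrm{Pro}\text{-}L\mathbf{MA}_{fin}$ has the amalgamation property;*
3. *$L$ has deductive interpolation;*
4. *$L$ has finite amalgamation;*
5. *$L$ is axiomatized over $\mathsf{K4}+bd_n$ by formulas in two variables, and every cospan of size at most $N(n)$ has a coamalgam.*

*Proof.* Items 1–4 are equivalent by Theorem 2.1, and they imply 5 by Theorem 3.5. Assume 5. By Proposition 3.11, we only need to prove the gluing property.

Suppose that $W,\theta_1,\theta_2$ is a counterexample. Restricting both congruences to a smallest cone that is not an $L$-frame gives another counterexample. So we may assume that $W$ has depth at most $n+1$.

If $W$ has depth $n+1$, colour it by depth. Otherwise, colour it by a valuation refuting a two-variable axiom of $L$. In both cases, record in the colour also whether a point belongs to the support $S$ of $\theta_1$. At most $2n+8$ colours are used. The reduction $\pi\colon W\to W'$ has at most $N(n)$ points and is not an $L$-frame.

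Let $\theta_i'$ be the congruence induced on $W'$ by $\theta_i\vee\ker\pi$. Since $S$ is a union of classes of $\ker\pi$, the support of $\theta_1'$ is contained in $\pi(S)$, and that of $\theta'_2$ avoids $\pi(S)$. Each $W'/\theta_i'$ is an image of $W/\theta_i$, hence an $L$-frame.

The resulting thin cospan has size at most $N(n)$, so it has a coamalgam. By Lemma 3.1, this coamalgam covers $W'$. So $W'$ is an $L$-frame, a contradiction. ∎

## 4. Craig interpolation

Once finite amalgamation is available, the passage to Craig interpolation involves only the root clusters of a cospan.

**Theorem 4.1.** *A logic $L\supseteq\mathsf{K4}$ of depth at most $n$ has Craig interpolation iff it has finite amalgamation and every cospan of size at most $\beta(4,n)+3$ has pointed coamalgams at all pairs $(a,b)$ with $f(a)=g(b)$.*

*Proof.* Necessity follows from Theorem 2.1. For sufficiency, take any cospan and a pair with $fa=gb=q$. Passing to cones, assume that $A=a^*$, $B=b^*$ and $Q=q^*$. Let $K$, $K'$ and $C$ be the clusters of $a$, $b$ and $q$. We may always replace a pointed coamalgam by the cone of its distinguished point, so that its two maps are covers.

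Suppose first that $K$ is $\bar f$-maximal, that is, $f^{-1}(C)=K$. Take a coamalgam $(Z,h,k)$ and a point $z$ with $kz=b$. Then $hz\in K$ and $fhz=fa$. The transposition of $hz$ and $a$ is an automorphism of $A$ over $Q$, and composing $h$ with it gives a pointed coamalgam. The case where $K'$ is maximal is symmetric.

Now assume that neither cluster is maximal. We simplify the cospan in three ways.

(i) Identify points of $A\setminus K$ with the same image in $Q$. Do the same within $K\setminus\{a\}$. This gives a cover $A\to A_1$ over $Q$, in which $a$ is the only preimage of its image. Define $B\to B_1$ likewise.

A pointed coamalgam of $A_1$ and $B_1$ yields one of $A$ and $B$. Indeed, coamalgamate it first with $A$ over $A_1$, then with $B$ over $B_1$, and lift the distinguished point.

We may thus assume that $A=Q\cup K$ and $B=Q\cup K'$, where $K$ and $K'$ are new root clusters placed below $Q$. The maps $f$ and $g$ are the identity on $Q$, and are injective on $K\setminus\{a\}$ and $K'\setminus\{b\}$ respectively.

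(ii) Suppose that $C$ contains three distinct points $c_0,c_1,c_2$. Define covers $f^\flat$ and $g^\flat$ that are the identity on $Q$ and satisfy
$$f^\flat a=g^\flat b=c_0,\qquad f^\flat(K\setminus\{a\})\subseteq\{c_1\},\qquad g^\flat(K'\setminus\{b\})\subseteq\{c_2\}.$$
We claim that a pointed coamalgam $(Z,h,k)$ of $(f^\flat,g^\flat)$ at $(a,b)$ yields one of $(f,g)$.

If $hz\in K$ and $kz\in K'$, then $(hz,kz)=(a,b)$, so $fhz=gkz$. If $hz\in K$ and $kz\in Q$, then $kz\in C$, and we redefine $kz$ to be $fhz$. Such a $z$ sees a point $z'$ with $hz'\in C$. This point lies in a different cluster and has $kz'\in C$. So the cluster of $z$ is not $\bar k$-maximal, and $k$ remains a cover by Lemma 3.6. Symmetrically, if $kz\in K'$ and $hz\in Q$, we redefine $hz$ to be $gkz$. The new maps satisfy $fh=gk$, and the distinguished point is unchanged. This proves the claim.

When $|C|\ge3$, replace $(f,g)$ by $(f^\flat,g^\flat)$ and repeat (i). Whatever the size of $C$, we now have $|K|,|K'|\le3$, and the set $X=f(K)\cup g(K')$ has at most three points.

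(iii) Give private colours to the points of $X$ and one further colour to the rest of $Q$. Let $Q'$ be the reduction. The frames $A'=Q'\cup K$ and $B'=Q'\cup K'$ are images of $A$ and $B$, with at most $\beta(4,n)+3$ points. By hypothesis, they have a pointed coamalgam $Z'$ over $Q'$ at $(a,b)$.

Let $Z$ be a coamalgam of $Z'\to Q'$ and $Q\to Q'$. The cospans $A'\to Q'\leftarrow Q$ and $B'\to Q'\leftarrow Q$ are thin, with pullbacks $A$ and $B$. Lemma 3.1 therefore gives covers $Z\to A$ and $Z\to B$ that agree over $Q$. Any preimage of the distinguished point of $Z'$ is sent to $(a,b)$. ∎

## 5. An effective classification

**Theorem 5.1.** *There is an algorithm which, given $n$ and a formula $\varphi$, decides whether $L=\mathsf{K4}+bd_n+\varphi$ satisfies the equivalent conditions of Theorem 3.12, and whether it has Craig interpolation. There is also an algorithm which, given $n$, lists all logics of depth at most $n$ with either property.*

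*Proof.* It is decidable whether a given frame is an $L$-frame. If a cospan has a coamalgam, or a pointed one, then the reduction for the colouring $(h,k)$ is again one. It has at most $\beta(|A|\,|B|,n)$ points. So the conditions on small cospans in Theorems 3.12 and 4.1 are decidable.

Let $L'$ be axiomatized over $\mathsf{K4}+bd_n$ by the two-variable formulas of $L$. It remains to decide whether $L'=L$.

A frame of depth at most $n$ validates $L'$ iff its reductions for all $4$-colourings validate $L$. Indeed, reduction preserves the truth of two-variable formulas, and a $2$-generated algebra validates $L$ as soon as it validates the two-variable formulas of $L$. So being an $L'$-frame is decidable.

Let $\varphi$ have $m$ variables. By the finite model property and Lemma 2.2, $\varphi\in L'$ iff $\varphi$ is valid in all $L'$-frames with at most $\beta(2^m,n)$ points. This is a finite test.

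To produce the lists, compute a two-variable formula defining each subset of $U_n$. By Theorem 3.5, every logic sought is axiomatized over $\mathsf{K4}+bd_n$ by one of these formulas. Apply the first algorithm to each. Repetitions can be removed, since two of these logics are equal iff they have the same frames with at most $\beta(4,n)$ points. ∎

The depth need not be supplied. If $\mathsf{K4}+\varphi$ is locally tabular, a search for a derivation of some $bd_n$ terminates. On the other hand, Chagrov's theorem [1] shows that for Craig interpolation the assumption of local tabularity cannot be dropped.

For extensions of GL, Theorem 5.1 also settles regularity in infinite depth. Consider the following tree $\mathcal T$. Its nodes at level $n\geq 0$ are the extensions of $\mathsf{GL}+\Box^n\bot$ with finite amalgamation. The parent of a node $L$ at level $n+1$ is $L+\Box^n\bot$.

**Corollary 5.2.** *The tree $\mathcal T$ is computable, with finite levels. The map $L\mapsto(L+\Box^n\bot)_{n\ge0}$ is a bijection from the extensions $L$ of GL with the finite model property and regular $L\mathbf{KFr}_{lf}$ onto the infinite branches of $\mathcal T$.*

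*Proof.* On GL-frames, $\Box^n\bot$ defines depth at most $n$, and p-morphisms preserve depth. So a coamalgam of a cospan of depth at most $n$ has depth at most $n$. Hence $L\supseteq\mathsf{GL}$ has finite amalgamation iff every $L+\Box^n\bot$ does. In particular, $\mathcal T$ is well defined. Its levels are finite and computable by Theorem 5.1.

A logic with the finite model property is the intersection of the logics $L+\Box^n\bot$, so the map is injective. Given a branch $(L_n)$, the logic $L=\bigcap_nL_n$ has the finite model property. By the Jankov–Fine lemma, every rooted $L$-frame is an $L_m$-frame for some $m$. Since $L_n=L_m+\Box^n\bot$ for $m\ge n$, we get $L+\Box^n\bot=L_n$ for all $n$. Theorem 2.1 completes the proof. ∎

## 6. Conclusions

The classification problem of [3] for regularity above K4 now has an effective answer for all locally tabular logics, and a complete answer for all extensions of GL with the finite model property. In finite depth, deductive and Craig interpolation behave as they do above S4: only finitely many logics have them, and these can be recognized. The lists grow as a tower of exponentials in the depth, which explains why the classification takes the form of an algorithm rather than a table.

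We have not obtained a full characterization for logics of infinite depth outside GL. Theorems 3.4 and 3.5(1) apply to them, but the downward induction in Proposition 3.11 needs a bound on depth. It remains open whether, in that generality, gluing together with amalgamation of frames with a bounded number of generators implies finite amalgamation. Restricted interpolation and the projective Beth property hold for only finitely many logics of each depth, by Theorem 3.5. Whether they are decidable uniformly in the depth is a further question.
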